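\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\T}{{\mathsf T}}

\title{\bf The square root of Hurwitz numbers as a Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Lee's theorem that a generating function of spin Hurwitz numbers is a 2-BKP tau function whose square is a 2-KP tau function of Hurwitz numbers, taken at odd times. The spin part of the theorem is reduced to the formula for the determinant of a skew-symmetric matrix plus a matrix of rank one.
\end{abstract}

\section{Introduction}

Hurwitz numbers count branched covers, and spin Hurwitz numbers count them with the sign of a theta characteristic. Okounkov \cite{O} proved that double Hurwitz numbers solve the 2-Toda lattice hierarchy. Lee \cite{L} found a spin counterpart, together with a quadratic relation between the two counts. The purpose of this note is to prove Lee's theorem by linear algebra.

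Let $\mu,\nu$ be partitions of $d$ and let $\eta_k=(k,1^{d-k})$. Consider covers $f:C\to\mathbb P^1$, connected or not, with profiles $\mu$ and $\nu$ at $0$ and $\infty$, profile $\eta_2$ at $r_2$ further given points, and profile $\eta_3$ at $r_3$ more. Counting them with weight $1/|\Aut(f)|$ gives $H^0_d(\mu,\nu,\eta_2^{r_2},\eta_3^{r_3})$.

If the profiles $\rho,\sigma$ at $0,\infty$ have only odd parts and $(r_2,r_3)=(0,r)$, then the ramification divisor $R_f$ can be halved. Put $N_f=f^*\mathcal O(-1)\otimes\mathcal O_C(R_f/2)$. The count with weight $(-1)^{h^0(N_f)}/|\Aut(f)|$ is $H^{0,+}_d(\rho,\sigma,\eta_3^r)$. These covers have Euler characteristic $\chi=\ell(\rho)+\ell(\sigma)-2r$. The series of \cite{L} are
\begin{align*}
\Phi&=1+\sum_{d>0}q^de^{b(d^2+d)/2}\sum_{\mu,\nu,r_2,r_3}
\frac{b^{r_2+r_3}}{r_2!\,r_3!}\,H^0_d(\mu,\nu,\eta_2^{r_2},\eta_3^{r_3})\,p_\mu p'_\nu,\\
\Phi_B&=1+\sum_{d>0}q^de^{bd^2}\sum_{\rho,\sigma,r}
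\frac{b^r}{r!}\,2^{-\chi/2}H^{0,+}_d(\rho,\sigma,\eta_3^r)\,p_\rho p'_\sigma,
\end{align*}
where $p_\mu=\prod p_{\mu_i}$. We regard them as formal series in $q$ depending on the times $t_k=p_k/k$ and $t'_k=p'_k/k$. Call $t$ \emph{odd} if $t_2=t_4=\dots=0$.

\begin{theorem}[Lee]\label{main}
The series $\Phi$ is a 2-KP tau function, the series $\Phi_B$ is a 2-BKP tau function, and $\Phi_B(t,t')^2=\Phi(t,t')$ for odd $t,t'$.
\end{theorem}

Put $[z]=(z,z^2/2,z^3/3,\dots)$ and $[z]_B=(z,0,z^3/3,0,\dots)$. We write $\Phi$ as a determinant and $\Phi_B$ as a Pfaffian, and observe that the two matrices differ by a matrix of rank one. This gives
\begin{equation}\label{key}
\Phi(t+[z],t')=\Phi_B(t,t')\,\Phi_B(t+2[z]_B,t')\qquad(t,t'\text{ odd}).
\end{equation}
At $z=0$ this is the square identity. For general $z$ it turns one of the bilinear equations of $\Phi$ into the 2-BKP equation. The same rank one formula also computes the spin central character of a 3-cycle.

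The proof in \cite{L} uses the fermionic reduction of KP to BKP \cite{DJKM,Y}. So do the versions for general weights due to Orlov \cite[Proposition 2]{Or} and to Alexandrov and Shadrin \cite[Section 3]{AS}. That route needs charged and neutral Fock spaces, a boson--fermion correspondence and a tau function criterion for each, and the factorization of vacuum expectations over two commuting algebras. To reach $\Phi$ and $\Phi_B$, Lee also uses character formulas of Wassermann and of Ivanov. We use none of these results. Like \cite{L}, we start from the formulas of Frobenius and Gunningham. After that we quote only textbook facts about Schur functions, Schur $Q$-functions and Jucys--Murphy elements, and we verify the bilinear equations directly.

Several ideas are borrowed. Rank one perturbations of skew matrices underlie Hirota's treatment of BKP solitons \cite{H}. Spin characters were deduced from ordinary ones by Matsumoto and \'Sniady \cite{MS}. Lemma~\ref{pf} is a Pfaffian summation of the kind found in \cite{S}, and Tracy and Widom \cite{TW} expressed squares of truncated sums of $Q$-functions as determinants. Finally, \eqref{key} is a form of the equality of KP and BKP wave functions in \cite{DJKM}. Our contribution is to prove it first, by comparing two explicit matrices, and to obtain the theorem from it.

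Section 2 expands $\Phi$ and $\Phi_B$ in symmetric functions. Section 3 recalls the bilinear equations and checks them for $\Phi$. Section 4 proves \eqref{key} and Theorem~\ref{main}.

\section{Symmetric functions}

We show that both series are governed by the weights
$$
w_k=q^ke^{bg(k)},\qquad g(k)=\tfrac13(k^3+2k)\qquad(k\in\Z).
$$
Note that $w_0=1$ and $w_{-k}=w_k^{-1}$. For a finite set $I$, put $w_I=\prod_{i\in I}w_i$ and $g_I=\sum_{i\in I}g(i)$. Let
$$
\xi(t,x)=\sum_{k>0}t_kx^k,\qquad H(x)=e^{\xi(t,x)}=\sum_i h_i(t)x^i .
$$
The symbol $[x^iy^j]$ extracts a coefficient, and $1/(x+y)$ is always expanded in powers of $y/x$. For a polynomial $F$ that is nonzero at $p=(1,0,0,\dots)$, let $\kappa_k(F)$ be the value of $\partial\log F/\partial p_k$ at that point.

\subsection{Hurwitz numbers}

\subsubsection{Schur functions}

The Schur function is $s_\la=\det(h_{\la_i-i+j})$. Cut the diagram of $\la$ into its diagonal hooks $(i,1^j)$. Let $I\subset\Z_{>0}$ and $J\subset\Z_{\ge0}$ be the sets of values of $i$ and of $j$, and write $\la=\la(I,J)$. Every pair of finite sets with $|I|=|J|$ occurs exactly once. Giambelli's formula \cite[I.3, Example 9]{M} reads
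\begin{equation}\label{giambelli}
s_{\la(I,J)}=\det(S_{ij})_{i\in I,\,j\in J},\qquad
S_{ij}=s_{(i,1^j)}=[x^iy^j]\,\frac{x}{x+y}\,\frac{H(x)}{H(-y)} .
\end{equation}
We let $S$ denote the matrix $(S_{ij})_{i,j\ge1}$. The remaining entries $S_{i0}=h_i$ are recorded in the column vector $u=(h_i/\sqrt2)_{i\ge1}$.

\subsubsection{Central characters}

For $\la\vdash d$ we have $s_\la=\sum_\mu\chi^\la_\mu p_\mu/z_\mu$, where $z_\mu$ is the order of a centralizer. Hence, for $k=2,3$, the number $\kappa_k(s_\la)$ is the scalar by which the sum $C_k$ of all $k$-cycles acts in the representation $\la$ of the symmetric group. The Frobenius formula for covers is therefore
\begin{equation}\label{frob}
\sum_{\mu,\nu}H^0_d(\mu,\nu,\eta_2^{r_2},\eta_3^{r_3})\,p_\mu p'_\nu
=\sum_{\la\vdash d}\kappa_2(s_\la)^{r_2}\kappa_3(s_\la)^{r_3}\,s_\la(t)s_\la(t').
\end{equation}
The content of a box is its column number minus its row number.

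\begin{lemma}\label{central}
For $\la=\la(I,J)\vdash d$, the number $\kappa_2(s_\la)$ is the sum of the contents of $\la$, and
$$
\tfrac12(d^2+d)+\kappa_2(s_\la)+\kappa_3(s_\la)=g_I+g_J .
$$
\end{lemma}

\begin{proof}
Let $Y_k=\sum_{i<k}(i\,k)$. By Jucys' theorem \cite{Ju}, a symmetric polynomial in $Y_1,\dots,Y_d$ acts in the representation $\la$ by its value at the contents $c$ of $\la$. We have $\sum Y_k=C_2$. Also $\sum Y_k^2=\binom d2+C_3$, since $Y_k^2$ is $k-1$ plus the sum of the 3-cycles with largest entry $k$. Thus the left side of the identity equals $\sum(1+c+c^2)$. Now $1+c+c^2=g(c+1)-g(c)$, and a diagonal hook $(i,1^j)$ has contents $-j,\dots,i-1$. So this hook contributes $g(i)+g(j)$.
\end{proof}

From \eqref{frob} and Lemma~\ref{central} we get
\begin{equation}\label{Phi}
\Phi(t,t')=\sum_{|I|=|J|}w_Iw_J\,s_{\la(I,J)}(t)\,s_{\la(I,J)}(t').
\end{equation}

\subsection{Spin Hurwitz numbers}

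\subsubsection{Schur Q-functions}

Let $t$ be odd, so that $H(y)H(-y)=1$. Define
\begin{equation}\label{B}
B_{ij}=[x^iy^j]\,\frac{x-y}{2(x+y)}\,H(x)H(y)\qquad(i,j\ge1).
\end{equation}
The matrix $B$ is skew, because $(H(x)H(y)-1)/(x+y)$ is a symmetric power series. Comparing \eqref{B} with \eqref{giambelli} gives
\begin{equation}\label{SB}
S=B+uu^\T .
\end{equation}

Identify a strict partition with the set $I$ of its parts, listed in decreasing order, and put $R_I=2^{-|I|/2}Q_I(p/2)$. Here $|I|$ is the number of parts. Schur's Pfaffian formula for $Q_I$ \cite[III.8]{M} says that
\begin{equation}\label{Q}
R_I=\Pf B_I\quad(|I|\text{ even}),\qquad
R_I=\Pf\begin{pmatrix}B_I&u_I\\-u_I^\T&0\end{pmatrix}\quad(|I|\text{ odd}),
\end{equation}
where $B_I$ and $u_I$ are the restrictions to indices in $I$.

The next identity goes back to Cayley.

\begin{lemma}\label{cayley}
If $K$ is a skew matrix of even order and $v,\tilde v$ are column vectors, then
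$$
\det(K+\tilde vv^\T)=\Pf(K)\,\Pf(K+\tilde vv^\T-v\tilde v^\T).
$$
\end{lemma}

\begin{proof}
Treat the entries as indeterminates and put $\gamma=1+v^\T K^{-1}\tilde v$. We use the rule $\det(K+UV)=\det K\,\det(1+VK^{-1}U)$. It shows that the left side is $\gamma\det K$. Since $K^{-1}$ is skew, it also gives
$$
\det(K+\tilde vv^\T-v\tilde v^\T)=\det K\,\det\begin{pmatrix}\gamma&0\\0&\gamma\end{pmatrix}.
$$
So the second Pfaffian is $\pm\gamma\Pf K$. Setting $v=0$ shows that the sign is $+$.
\end{proof}

\subsubsection{Spin central characters}

In terms of the $R_I$, Gunningham's formula \cite{G,L2} is
\begin{equation}\label{gunn}
\sum_{\rho,\sigma}2^{-\chi/2}H^{0,+}_d(\rho,\sigma,\eta_3^r)\,p_\rho p'_\sigma
=\sum_{I\vdash d}\kappa_3(R_I)^r\,R_I(t)R_I(t').
\end{equation}
To compare normalizations, let $\zeta^I$ be the irreducible spin supercharacters of the Sergeev group and let $\delta\in\{0,1\}$ be the parity of $|I|$. The usual statement is
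$$
H^{0,+}_d(\rho,\sigma,\eta_3^r)=2^{-r-(\ell(\rho)+\ell(\sigma))/2}\sum_{I\vdash d}
2^{-\delta}\,\frac{\zeta^I_\rho\zeta^I_\sigma}{z_\rho z_\sigma}
\bigg(\frac{4\,d!\,\zeta^I_{\eta_3}}{z_{\eta_3}\zeta^I_{(1^d)}}\bigg)^{r}.
$$
Since $R_I=2^{-\delta/2}\sum_\rho2^{-\ell(\rho)}\zeta^I_\rho p_\rho/z_\rho$ (see \cite{Jo}), the fraction in parentheses is $\kappa_3(R_I)$, and the two statements agree.

The following argument is that of \cite{MS}. We include a proof of the classical identity $s_{\la(I,I)}=R_I^2$ on which it rests.

\begin{lemma}\label{spincentral}
For a strict partition $I$ of $d$ we have $d^2+\kappa_3(R_I)=g_I$.
\end{lemma}

\begin{proof}
At odd times $s_{\la(I,I)}=\det(B_I+u_Iu_I^\T)$, by \eqref{giambelli} and \eqref{SB}. For $|I|$ even this is $R_I^2$ by Lemma~\ref{cayley} with $\tilde v=v$. For $|I|$ odd it equals
$\det\left(\begin{smallmatrix}B_I&u_I\\-u_I^\T&1\end{smallmatrix}\right)$.
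The corner entry may be replaced by $0$ because $\det B_I=0$, so we again get $R_I^2$.

Hence $\kappa_3(s_{\la(I,I)})=2\kappa_3(R_I)$. The partition $\la(I,I)$ has size $2d$ and content sum $-d$, so Lemma~\ref{central} gives $(2d^2+d)-d+2\kappa_3(R_I)=2g_I$.
\end{proof}

From \eqref{gunn} and Lemma~\ref{spincentral} we get
\begin{equation}\label{PhiB}
\Phi_B(t,t')=\sum_Iw_I\,R_I(t)R_I(t').
\end{equation}

\section{The bilinear equations}

\subsection{The two hierarchies}

A sequence $\tau_n(t,t')$, $n\in\Z$, solves the 2-Toda hierarchy if, for all $m,n$ and all times $t,t',\theta,\theta'$,
\begin{multline}\label{toda}
[z^0]\;z^{n-m}e^{\xi(t-\theta,z)}\,\tau_n(t-[z^{-1}],t')\,\tau_{m+1}(\theta+[z^{-1}],\theta')\\
=[z^0]\;z^{m-n}e^{\xi(\theta'-t',z)}\,\tau_{n+1}(t,t'+[z^{-1}])\,\tau_m(\theta,\theta'-[z^{-1}]).
\end{multline}
Here the leading $[z^0]$ denotes the constant term. We follow the sign convention of \cite{O,L}, in which the second set of times of \cite{UT} is $-t'$. Up to signs depending only on $n$, such $\tau_n$ are the charge components of a solution of the 2-KP hierarchy \cite[Theorem 1.12]{UT}. It is in this sense, as in \cite{L}, that $\tau_0$ is a 2-KP tau function.

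A 2-BKP tau function is a solution, for odd $t,t',\theta,\theta'$, of the equation \cite[Section 2]{T}
\begin{multline}\label{bkp}
[z^0]\;e^{\xi(t-\theta,z)}\,\tau(t-2[z^{-1}]_B,t')\,\tau(\theta+2[z^{-1}]_B,\theta')\\
=[z^0]\;e^{\xi(t'-\theta',z)}\,\tau(t,t'-2[z^{-1}]_B)\,\tau(\theta,\theta'+2[z^{-1}]_B).
\end{multline}
In our series each power of $q$ has a coefficient that is polynomial in the times, so all these constant terms are defined.

\subsection{Hurwitz numbers}

To a partition $\la$ and an integer $n$, called the charge, attach the set
$$
M=\{\la_i-i+1+n:\ i\ge1\}.
$$
Every subset of $\Z$ differing from $\Z_{\le0}$ in finitely many places arises exactly once. Put $s_M=s_\la$ and
$$
w(M)=\prod_{k>0,\ k\in M}w_k\prod_{k\le0,\ k\notin M}w_{-k},\qquad
\tau_n(t,t')=\sum_{M\text{ of charge }n}w(M)\,s_M(t)s_M(t').
$$
Adding an element $k$ to $M$ raises the charge by one and multiplies $w(M)$ by $w_k$. In charge $0$ the partition $\la(I,J)$ gives $M=I\cup(\Z_{\le0}\setminus(-J))$. Hence $\tau_0=\Phi$ by \eqref{Phi}.

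The map $M\mapsto\{-k:k\notin M\}$ exchanges the charges $0$ and $-1$ and transposes $\la$ \cite[I, (1.7)]{M}. It preserves $w(M)$, because $w_0=1$. Transposing $\la$ replaces $t_k$ in $s_\la$ by $t^*_k=(-1)^{k-1}t_k$. Therefore
\begin{equation}\label{reflect}
\tau_{-1}(t,t')=\Phi(t^*,t'^*).
\end{equation}

The next lemma is well known (cf.\ \cite{O}). We prove it with Bernstein's operator \cite[I.5, Example 29]{M}.

\begin{lemma}\label{todalemma}
The series $\tau_n$ satisfy \eqref{toda}.
\end{lemma}

\begin{proof}
Let $X(z)F=e^{\xi(t,z)}F(t-[z^{-1}])$. For any integer $a$, define $s_{(a,\la)}$ by the same determinant as a Schur function. Then $\sum_az^as_{(a,\la)}$ is a determinant with first row $H(z)(1,z^{-1},z^{-2},\dots)$. Working from right to left, subtract from each column $z^{-1}$ times the preceding one. The first row becomes $(H(z),0,0,\dots)$. Since $h_i-z^{-1}h_{i-1}=h_i(t-[z^{-1}])$, the determinant equals $X(z)s_\la$.

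Let $M$ correspond to $(\la,n)$ and put $k=a+n+1$. If $k\in M$, the first row of $s_{(a,\la)}$ is zero or repeats another row. Otherwise, sorting the rows gives $\pm s_{M\cup k}$. Thus
$$
z^{n+1}X(z)s_M=\sum_{k\notin M}\pm z^ks_{M\cup k}.
$$
In the scalar product for which the Schur functions are orthonormal, $t_k$ is adjoint to $\frac1k\partial/\partial t_k$. So the adjoint of $X(z)$ is $F\mapsto e^{-\xi(t,z^{-1})}F(t+[z])$, and it has the transposed matrix. Apply $X(z)$ to $\tau_n$ in $t$, and its adjoint to $\tau_{n+1}$ in $t'$. As $w(M\cup k)=w_kw(M)$, we obtain
\begin{align*}
z^{n+1}e^{\xi(t,z)}\,\tau_n(t-[z^{-1}],t')&=\sum_kA_{n,k}(t,t')\,z^k,\\
z^{n+1}e^{-\xi(t',z^{-1})}\,\tau_{n+1}(t,t'+[z])&=\sum_kw_kA_{n,k}(t,t')\,z^k,
\end{align*}
with the same coefficients $A_{n,k}=\sum_{M\not\ni k}\pm w(M)s_{M\cup k}(t)s_M(t')$, the sum being over charge $n$. Each $\tau_n$ is symmetric in its two arguments, so these formulas expand all four factors in \eqref{toda}. Both sides come out as $\sum_kw_kA_{n,k}(t,t')A_{m,k}(\theta',\theta)$.
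\end{proof}

\section{Square root}

It suffices to prove \eqref{key} modulo $q^{N+1}$ for each $N$. In the two lemmas below we work modulo $q^{N+1}$. Indices greater than $N$ then drop out of \eqref{Phi} and \eqref{PhiB}, and we truncate all matrices accordingly. Let $W=\operatorname{diag}(w_1,\dots,w_N)$. The symbols $S,B,u$ refer to the times $t$, and we put
$$
S'=WS(t')W,\qquad B'=WB(t')W,\qquad u'=Wu(t').
$$
Define two matrices of order $2N$, the second for odd $t,t'$ only:
$$
D(t)=\begin{pmatrix}S&1+2uu'^\T\\-1&S'^\T\end{pmatrix},\qquad
K(t)=\begin{pmatrix}B&1+uu'^\T\\-1-u'u^\T&-B'\end{pmatrix}.
$$
Let $e_i$ and $f_i$ be the basis vectors of the two blocks. Pfaffians of order $2N$ are taken in the ordering $e_1,f_1,\dots,e_N,f_N$.

\begin{lemma}\label{pf}
We have $\Phi(t,t')=\det D(t)$ and $\Phi_B(t,t')=\Pf K(t)$.
\end{lemma}

\begin{proof}
A block column operation gives $\det D=\det(1+2uu'^\T+SS'^\T)$. This is $\det(1+EE'^\T)$ for the $N\times(N+1)$ matrices $E=(S_{ij}(t))$ and $E'=(w_iw_jS_{ij}(t'))$, which include the column $j=0$. Expand in principal minors of $EE'^\T$ and apply the Cauchy--Binet formula. By \eqref{giambelli}, the result is \eqref{Phi}.

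For the Pfaffian, work in the exterior algebra on the $e_i,f_i$ and put
$$
\alpha=\sum u_ie_i,\quad \alpha'=\sum u'_if_i,\quad
\beta=\sum_{i>j}B_{ij}e_ie_j,\quad \beta'=\sum_{i>j}B'_{ij}f_jf_i,\quad
\omega=\sum e_if_i .
$$
The two-form of $K$ is $\omega+\beta+\alpha\alpha'+\beta'$, and $\Pf K$ is the coefficient of $\prod e_if_i$ in its exponential. That exponential is the even part of $e^\omega e^\beta(1+\alpha)(1+\alpha')e^{\beta'}$. By \eqref{Q},
$$
e^\beta(1+\alpha)=\sum_IR_I(t)\,e_I,\qquad
(1+\alpha')e^{\beta'}=\sum_Jw_JR_J(t')\,f_J,
$$
where $e_I$ is the product in decreasing order and $f_J$ the product in increasing order. The coefficient of $\prod e_if_i$ in $e^\omega e_If_J$ is $1$ if $I=J$ and $0$ otherwise. So $\Pf K$ is the sum \eqref{PhiB}.
\end{proof}

\begin{lemma}\label{keylemma}
The identity \eqref{key} holds.
\end{lemma}

\begin{proof}
Let $t,t'$ be odd, and put $\tilde t=t+2[z]_B$ and $\tilde u=u(\tilde t)$. Passing from $t$ to $t+[z]$ multiplies $H(x)$ by $1/(1-zx)$. Passing from $t$ to $\tilde t$ multiplies it by $c(x)=(1+zx)/(1-zx)$. Clearing denominators verifies the three identities on the left below. Inserting them in the definitions of $u$, $S$ and $B$ gives those on the right:
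\begin{align*}
\frac2{1-zx}&=c(x)+1, & 2u(t+[z])&=\tilde u+u,\\
\frac{2x}{x+y}\cdot\frac{1+zy}{1-zx}&=\frac{x-y}{x+y}+c(x), & S(t+[z])&=B+\tilde uu^\T,\\
\frac{x-y}{x+y}\,c(x)c(y)&=\frac{x-y}{x+y}+c(x)-c(y), & B(\tilde t)&=B+\tilde uu^\T-u\tilde u^\T .
\end{align*}
Also $S'^\T=-B'+u'u'^\T$ by \eqref{SB}. With the column vectors $v=\binom{u}{u'}$ and $\tilde v=\binom{\tilde u}{u'}$, these formulas say, block by block, that
$$
D(t+[z])=K(t)+\tilde vv^\T,\qquad K(\tilde t)=K(t)+\tilde vv^\T-v\tilde v^\T .
$$
Lemma~\ref{cayley} gives $\det D(t+[z])=\Pf K(t)\,\Pf K(\tilde t)$, which is \eqref{key} by Lemma~\ref{pf}.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{main}:}
By Lemma~\ref{todalemma}, $\Phi=\tau_0$ is a 2-KP tau function. Setting $z=0$ in \eqref{key} gives $\Phi_B^2=\Phi$ at odd times.

For odd $t$ we have $(t-[z])^*=t+[-z]$. Hence, for odd $t,t'$, \eqref{key} and \eqref{reflect} give
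\begin{align*}
\tau_0(t+[z],t')&=\Phi_B(t,t')\,\Phi_B(t+2[z]_B,t'),\\
\tau_{-1}(t-[z],t')&=\Phi_B(t,t')\,\Phi_B(t-2[z]_B,t').
\end{align*}
By symmetry the same formulas hold for shifts of $t'$. Take $m=n=-1$ and odd times in \eqref{toda}, and substitute these formulas for its four tau factors. Cancel the common factor $\Phi_B(t,t')\Phi_B(\theta,\theta')$, which is $1+O(q)$, and replace $z$ by $-z$ on the right side. What remains is \eqref{bkp} for $\tau=\Phi_B$. Thus $\Phi_B$ is a 2-BKP tau function. \qed

\end{document}
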